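\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\hH}{\hat{\mathcal H}}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Comparing the Hall algebras of a symmetric quiver]{A short proof of the comparison theorem for the Hall algebras of a symmetric quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lunts, \v{S}penko and Van den Bergh proved that a rescaled Chern character embeds the K-theoretical Hall algebra $\cR$ of a symmetric quiver in Zhang twists of the completed cohomological Hall algebra $\hH$. We reduce their theorem to the fact that $(t-s)/(e^t-e^s)$ is an invertible power series, symmetric in $s$ and $t$. We also show that no rescaled Chern character works for a non-symmetric quiver, whereas the substitution $z\mapsto 1+x$ embeds $\cR$ in a Zhang twist of $\hH$ for every quiver.
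\end{abstract}

\maketitle

\section{Introduction}

Consider a finite quiver $Q$. Write $I$ for its vertex set and $a_{ij}$ for the number of arrows $i\to j$, and call $Q$ \emph{symmetric} if $a_{ij}=a_{ji}$ for all $i,j$. For $\gamma\in\ZZ^I_{\geq0}$, the group $G_\gamma=\prod_i\GL(\gamma^i,\mathbb C)$ acts on the space $M_\gamma$ of $\gamma$-dimensional representations of $Q$. Extensions of representations give associative products on
\[
\cH=\bigoplus_\gamma H^\bullet_{G_\gamma}(M_\gamma,\QQ),\qquad
\cR=\bigoplus_\gamma K_0^{G_\gamma}(M_\gamma).
\]
These are the \emph{cohomological Hall algebra} (CoHA) of Kontsevich and Soibelman \cite{KS} and the \emph{K-theoretical Hall algebra} (KHA) of P\u{a}durariu \cite{Pa}.

The Chern character $\ch$ maps $\cR$ injectively to the completion $\hH$ of $\cH$, but in general it does not respect the Hall products. By a \emph{rescaled Chern character} we mean a map given on each $\cR_\gamma$ by $f\mapsto\eta_\gamma\ch(f)$, where $\eta_\gamma\in\hH_\gamma$ is invertible for the cup product. Our purpose is to give a short proof of the main theorem of Lunts, \v{S}penko and Van den Bergh \cite[Theorems 1 and 21]{LSV}.

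\begin{theorem}[Theorem \ref{main}]\label{intro main}
For a symmetric quiver, suitable rescaled Chern characters are injective homomorphisms of graded algebras from $\cR$ to the right Zhang twist $\hH^\sigma$ and to the left Zhang twist ${}^{\tilde\sigma}\hH$. Here $\sigma$ and $\tilde\sigma$ are the twists of \cite{LSV}, recalled in \eqref{sigmas}.
\end{theorem}

As in \cite{LSV}, the starting point is the pair of shuffle formulas for the products of $\cH$ and $\cR$. Each is determined by one series in two variables, its kernel. We observe that the Zhang twists have kernels too, so that the comparison can be made in two variables, independently of the quiver and of the dimension vectors. The kernels of $\ch(\cR)$, $\hH^\sigma$ and ${}^{\tilde\sigma}\hH$ are
\[
1-e^{s-t},\qquad e^{-t}(t-s),\qquad -e^{s}(t-s).
\]
Their ratios are symmetric and invertible, and such a ratio is absorbed by a product over unordered pairs of variables.

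\begin{remark}
We obtain the same maps as \cite{LSV}, and our identity \eqref{pairs} corresponds to the first identities of Lemmas 22 and 23 there. In that paper $\eta_\gamma$ is a quotient of two products which depend on an ordering of the variables and are invariant only up to sign. One computation follows these signs through a splitting of the variables, a second one produces the twist, and the left twist uses a parallel set of functions. The proof below needs no ordering and no comparison of signs, and it treats both twists at once.

K\"ung and \v{S}penko \cite{KuS} gave another construction, for a two-sided twist. It uses Grothendieck--Riemann--Roch for quotient stacks, square roots of Todd classes and a reduction to maximal tori. It also covers quivers with potential, which we do not consider. For zero potential their map is one more instance of our argument (Remark \ref{variants}).

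The principle that a symmetric factor in a kernel is inessential is familiar from Feigin--Odesskii shuffle algebras. See \cite[\S1]{KSV}, where kernels are also extended multiplicatively to sets of variables, as they are below.
\end{remark}

The same point of view shows that the rescaling and the symmetry of $Q$ are needed only because of the exponential in the Chern character.

\begin{proposition}[Propositions \ref{linear}, \ref{necessary}]
For every quiver, replacing $z\mapsto e^x$ by $z\mapsto 1+x$ in the formula for $\ch$ gives an injective homomorphism from $\cR$ to a Zhang twist of $\hH$. A rescaled Chern character can be such a homomorphism only if $Q$ is symmetric.
\end{proposition}

This complement is not used in the proof of Theorem \ref{intro main}.

\section{Review of the shuffle formulas for CoHA and KHA}

\subsection{Notation}
Put $c_{ij}=a_{ij}-\delta_{ij}$. For $\gamma\in\ZZ^I_{\geq0}$ let
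\[
X_\gamma=\{x_{i,\alpha}\mid i\in I,\ 1\leq\alpha\leq\gamma^i\}.
\]
We call $i$ the \emph{colour} of the variable $x_{i,\alpha}$, and we write $c_{xy}=c_{ij}$ when $x$ and $y$ have colours $i$ and $j$. The group $S_\gamma=\prod_iS_{\gamma^i}$ permutes the variables of each colour. A set $A$ of variables has \emph{type} $\gamma$ if it has $\gamma^i$ elements of colour $i$ for every $i$. An $S_\gamma$-invariant series $f$ in $X_\gamma$ has a well-defined value $f(A)$ on any such set.

A \emph{kernel} is a nonzero series $k\in\QQ[[s,t]]$. For invariant series $f$ in $X_{\gamma_1}$ and $g$ in $X_{\gamma_2}$, set $X=X_{\gamma_1+\gamma_2}$ and
\begin{equation}\label{shuffle}
f*_kg=\sum_{X=A\sqcup B}f(A)\,g(B)\,k[A,B],\qquad
k[A,B]=\prod_{x\in A,\ y\in B}k(x,y)^{c_{xy}}.
\end{equation}
The sum runs over the decompositions with $A$ of type $\gamma_1$ and $B$ of type $\gamma_2$, and it is computed in the fraction field of $\QQ[[X]]$. Juxtaposition always denotes the ordinary product of functions.

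\subsection{The product of CoHA}
We have $\cH_\gamma=\QQ[X_\gamma]^{S_\gamma}$.

\begin{theorem}[{\cite[Theorem 2]{KS}}]\label{coha}
The Hall product of $f\in\cH_{\gamma_1}$ and $g\in\cH_{\gamma_2}$ is $f\cdot g=f*_{t-s}g$.
\end{theorem}

The completed CoHA is $\hH=\bigoplus_\gamma\hH_\gamma$, where
\[
\hH_\gamma=\prod_nH^n_{G_\gamma}(M_\gamma,\QQ)=\QQ[[X_\gamma]]^{S_\gamma}.
\]
(The tensor product over $I$ in \cite{LSV} is thus read as a completed one, in agreement with \cite{KuS}.) The Hall product shifts polynomial degrees by a constant depending only on $\gamma_1,\gamma_2$. It therefore extends degree by degree to $\hH$, where it is given by the same formula. We regard all algebras as $\ZZ^I$-graded, with zero components outside $\ZZ^I_{\geq0}$.

\subsection{The product of KHA}
The group $\cR_\gamma$ consists of the $S_\gamma$-invariant Laurent polynomials over $\ZZ$ in variables $z_{i,\alpha}$, indexed like the $x_{i,\alpha}$.

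\begin{theorem}[\cite{Pa}]\label{kha}
The Hall product $f\cdot_\cR g$ of $f\in\cR_{\gamma_1}$ and $g\in\cR_{\gamma_2}$ is given by the expression \eqref{shuffle}, written in the variables $z_{i,\alpha}$, with $k(s,t)=1-s/t$.
\end{theorem}

The Chern character is the substitution $z_{i,\alpha}\mapsto e^{x_{i,\alpha}}$. These exponentials are algebraically independent, so the substitution is injective and extends to fraction fields. Applying it to Theorem \ref{kha} gives
\begin{equation}\label{K}
\ch(f\cdot_\cR g)=\ch(f)*_K\ch(g),\qquad K(s,t)=1-e^{s-t}.
\end{equation}

\section{Zhang twists of $\hH$ and their kernels}

Let $\rho$ be a homomorphism from $\ZZ^I$ to the group $\Aut(\hH)$ of graded algebra automorphisms. Following Zhang \cite{Zh}, the \emph{right twist} $\hH^\rho$ and the \emph{left twist} ${}^\rho\hH$ are the graded space $\hH$ with the respective associative products
\[
f\bullet g=f\cdot\rho_{\gamma_1}(g),\qquad f\circ g=\rho_{\gamma_2}(f)\cdot g
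\qquad(f\in\hH_{\gamma_1},\ g\in\hH_{\gamma_2}).
\]
To an invertible series $\theta\in\QQ[[t]]$ we attach the maps
\begin{equation}\label{rho}
\rho_\tau(f)=f\prod_{j,\alpha}\theta(x_{j,\alpha})^{\sum_i\tau^ic_{ij}}
\qquad(\tau\in\ZZ^I,\ f\in\hH_\gamma).
\end{equation}

\begin{lemma}\label{twist}
Formula \eqref{rho} defines a homomorphism $\rho:\ZZ^I\to\Aut(\hH)$. The product of $\hH^\rho$ is $*_k$ with $k=\theta(t)\,(t-s)$. If $Q$ is symmetric, the product of ${}^\rho\hH$ is $*_k$ with $k=\theta(s)\,(t-s)$.
\end{lemma}

\begin{proof}
The multiplier in \eqref{rho} has one factor for each variable. Its values on $A$ and $B$ therefore multiply to its value on $X$, which can be taken out of the sum \eqref{shuffle}. Hence $\rho_\tau$ respects the Hall product. Since the exponents are additive in $\tau$, the first claim follows.

If $A$ and $B$ have types $\gamma_1$ and $\gamma_2$, then \eqref{rho} reads
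\begin{align*}
\rho_{\gamma_1}(g)(B)&=g(B)\prod_{x\in A,\ y\in B}\theta(y)^{c_{xy}},\\
\rho_{\gamma_2}(f)(A)&=f(A)\prod_{x\in A,\ y\in B}\theta(x)^{c_{yx}}.
\end{align*}
Inserting these in the formula of Theorem \ref{coha} gives the other two claims.
\end{proof}

For symmetric $Q$, let $\sigma$ and $\tilde\sigma$ be the homomorphisms attached to $\theta=e^{-t}$ and $\theta=-e^t$. With $l_i(\tau)=\tau^i-\sum_ja_{ij}\tau^j$, they act on $f\in\hH_\gamma$ by
\begin{equation}\label{sigmas}
\sigma_\tau(f)=f\prod_{i,\alpha}e^{l_i(\tau)x_{i,\alpha}},\qquad
\tilde\sigma_\tau(f)=(-1)^{\sum_i\gamma^il_i(\tau)}f\prod_{i,\alpha}e^{-l_i(\tau)x_{i,\alpha}}.
\end{equation}
The two multipliers are the elements $a_\tau^\gamma$ and $\tilde b_\tau^\gamma$ of \cite[\S6]{LSV}, so $\hH^\sigma$ and ${}^{\tilde\sigma}\hH$ are exactly the algebras considered there.

\section{Comparison of $\cR$ with $\hH^\sigma$ and ${}^{\tilde\sigma}\hH$ for a symmetric quiver}

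The series
\begin{equation}\label{u}
u(s,t)=\frac{t-s}{e^t-e^s}=\Bigl(\sum_{p,q\geq0}\frac{s^pt^q}{(p+q+1)!}\Bigr)^{-1}
\end{equation}
is invertible in $\QQ[[s,t]]$ and symmetric in $s$ and $t$. So is $\tilde u=-e^{s+t}u$.

\begin{theorem}\label{main}
Let $Q$ be symmetric. For $w=u$, respectively $w=\tilde u$, the formula
\[
h(f)=\ch(f)\prod_{\{x,y\}\subset X_\gamma}w(x,y)^{c_{xy}}\qquad(f\in\cR_\gamma),
\]
with the product over two-element subsets, defines an injective homomorphism of $\ZZ^I$-graded algebras $\cR\to\hH^\sigma$, respectively $\cR\to{}^{\tilde\sigma}\hH$.
\end{theorem}

\begin{proof}
Since $K=e^{-t}(e^t-e^s)$, we have
\[
uK=e^{-t}(t-s),\qquad \tilde uK=-e^s(t-s).
\]
By Lemma \ref{twist}, the product of the target algebra is $*_{wK}$ in both cases.

For a finite set $X$ of coloured variables put $\eta(X)=\prod_{\{x,y\}\subset X}w(x,y)^{c_{xy}}$. Each factor depends only on the unordered pair, because $w$ and $c$ are symmetric. Thus $\eta(X_\gamma)$ is a well-defined invertible series, and it is invariant because $S_\gamma$ permutes its factors. Hence $h$ maps $\cR_\gamma$ injectively to $\hH_\gamma$. It preserves the unit, as $\eta(\emptyset)=1$.

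A two-element subset of $X=A\sqcup B$ lies in $A$, lies in $B$, or has one element in each. Therefore
\begin{equation}\label{pairs}
\eta(X)=\eta(A)\,\eta(B)\,w[A,B].
\end{equation}
For $f\in\cR_{\gamma_1}$, $g\in\cR_{\gamma_2}$ and $X=X_{\gamma_1+\gamma_2}$, equations \eqref{pairs} and \eqref{K} now give
\begin{align*}
h(f)*_{wK}h(g)
&=\sum_{X=A\sqcup B}\eta(A)\,\eta(B)\,w[A,B]\;\ch(f)(A)\,\ch(g)(B)\,K[A,B]\\
&=\eta(X)\,\bigl(\ch(f)*_K\ch(g)\bigr)=h(f\cdot_\cR g).\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{variants}
As $\tilde u=(t-s)/(e^{-t}-e^{-s})$, the two rescaling factors are the series $\eta_\gamma$ and $\tilde\eta_\gamma$ of \cite{LSV}, and the two maps are the ones denoted there by $h^\sigma$ and ${}^{\tilde\sigma}h$.

The computation shows that $h$ takes $\cdot_\cR$ to $*_{wK}$ for every symmetric invertible $w$. The choices $w=-u$ and $w=-\tilde u$ show that the sign in \eqref{sigmas} may be added to $\sigma$ or dropped from $\tilde\sigma$. The choice $w=e^{(s+t)/2}u$ gives $wK=e^{(s-t)/2}(t-s)$, the kernel of the two-sided twist of \cite[\S3]{KuS}. In that case
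\[
w^2=\frac{t-s}{1-e^{s-t}}\cdot\frac{s-t}{1-e^{t-s}},
\]
so $\eta(X_\gamma)$ is the square root of the Todd class of $M_\gamma/G_\gamma$, and $h$ is the map of K\"ung and \v{S}penko.
\end{remark}

\begin{example}
Let $Q$ have one vertex and no arrows, so that $c=-1$, and let $f\in\cR_1$ be the constant $1$. Then $f\cdot_\cR f=(1-z_1/z_2)^{-1}+(1-z_2/z_1)^{-1}$ is the constant $1\in\cR_2$. In $\hH^\sigma$ we find, as expected,
\[
h(f)\bullet h(f)=\frac{e^{x_2}}{x_2-x_1}+\frac{e^{x_1}}{x_1-x_2}=u(x_1,x_2)^{-1}=h(f\cdot_\cR f).
\]
\end{example}

\section{Case of an arbitrary quiver}

The series $u^{-1}$ is the divided difference of the exponential function. If we replace the exponential by $1+t$, the divided difference becomes $1$ and nothing is left to rescale.

\begin{proposition}\label{linear}
Let $Q$ be any quiver, and let $\rho$ be given by \eqref{rho} with $\theta=(1+t)^{-1}$. The substitution $z_{i,\alpha}\mapsto1+x_{i,\alpha}$ is an injective homomorphism of graded algebras $\kappa:\cR\to\hH^\rho$. For $0\neq f\in\cR_\gamma$, the series $\kappa(f)$ has integer coefficients and the same lowest homogeneous component as $\ch(f)$.
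\end{proposition}

\begin{proof}
The elements $1+x_{i,\alpha}$ are algebraically independent units of $\ZZ[[X_\gamma]]$, so $\kappa$ is well defined, injective and integral. It turns the kernel of Theorem \ref{kha} into
\[
1-\frac{1+s}{1+t}=\frac{t-s}{1+t},
\]
which is the kernel of $\hH^\rho$ by Lemma \ref{twist}. Finally, $\ch(f)$ is obtained from $\kappa(f)$ by substituting $e^x-1=x+\cdots$ for each variable $x$, and this preserves the lowest component.
\end{proof}

For the Chern character itself, the hypothesis of Theorem \ref{main} cannot be weakened, even if other twists are allowed.

\begin{proposition}\label{necessary}
Suppose that a rescaled Chern character $h(f)=\eta_\gamma\ch(f)$ is a homomorphism from $\cR$ to $\hH^\rho$ or to ${}^\rho\hH$, for some homomorphism $\rho:\ZZ^I\to\Aut(\hH)$. Then $Q$ is symmetric.
\end{proposition}

\begin{proof}
Fix vertices $i\neq j$, with basis vectors $e_i,e_j\in\ZZ^I$, and put $x=x_{i,1}$, $y=x_{j,1}$. For an invertible $F\in\QQ[[x,y]]$, let $d(F)$ be the coefficient of $xy$ in $\log(F/F(0,0))$. Then $d$ takes products to sums and vanishes on series in a single variable. By \eqref{u} we have $d(u(x,y))=\frac14-\frac16=\frac1{12}$.

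Let $f\in\cR_{e_i}$ and $g\in\cR_{e_j}$ be the constants $1$. The twisted product of $h(f)$ and $h(g)$ is the Hall product of some $p(x)\in\hH_{e_i}$ and some $q(y)\in\hH_{e_j}$. Since it equals $h(f\cdot_\cR g)$, we get
\[
\eta_{e_i+e_j}\,(1-e^{x-y})^{a_{ij}}=p(x)\,q(y)\,(y-x)^{a_{ij}}.
\]
Hence $\eta_{e_i+e_j}=p(x)q(y)e^{a_{ij}y}u(x,y)^{a_{ij}}$. In particular $p$ and $q$ are invertible, and $d(\eta_{e_i+e_j})=a_{ij}/12$. The same argument for $g\cdot_\cR f$ gives $d(\eta_{e_i+e_j})=a_{ji}/12$.
\end{proof}

\begin{thebibliography}{KSV}

\bibitem[KSV]{KSV}
M.~Kapranov, O.~Schiffmann and E.~Vasserot, \emph{The Hall algebra of a curve}, Selecta Math. (N.S.) \textbf{23} (2017), 117--177; arXiv:1201.6185.

\bibitem[KS]{KS}
M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011), 231--352.

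\bibitem[K\"u\v{S}]{KuS}
F.~K\"ung and \v{S}.~\v{S}penko, \emph{Comparison of cohomological and K-theoretical Hall algebra}, arXiv:2507.08417.

\bibitem[L\v{S}V]{LSV}
V.~Lunts, \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{On cohomological and K-theoretical Hall algebras of symmetric quivers}, J. Algebra \textbf{639} (2024), 440--463. Numbering refers to arXiv:2207.12040.

\bibitem[Pa]{Pa}
T.~P\u{a}durariu, \emph{K-theoretic Hall algebras for quivers with potential}, arXiv:1911.05526. See also \emph{Categorical and K-theoretic Hall algebras for quivers with potential}, J. Inst. Math. Jussieu \textbf{22} (2023), 2717--2747.

\bibitem[Zh]{Zh}
J.~J.~Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. (3) \textbf{72} (1996), 281--311.

\end{thebibliography}

\end{document}
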